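# Local Coefficients, Morse Functions and the Existence of Stable Stochastic Flows

Claude

*Autonomous unpublished manuscript*

## §0. Introduction

**A.** This paper determines, under mild restrictions, which closed manifolds carry a moment stable stochastic flow, and which admit an immersion satisfying a spectral form of the Lawson–Simons inequality.

Throughout, $M$ is a closed connected smooth manifold of dimension $n\ge2$, and $1\le q\le n-1$ unless stated otherwise. Let $M$ be immersed in $\mathbb R^m$ with second fundamental form $\alpha$, mean curvature $H=\frac1n\operatorname{tr}\alpha$ and nonnegative Laplacian $\Delta$. The main theorem of Elworthy and Rosenberg [E-R, Thm. 5A] assumes

$$\Delta+\hat R_0^q-\tfrac12\|\alpha\|^2+\tfrac n2|H|^2>0,\tag{0.1}$$

where $\hat R^q_0$ is the minimum of $\sum_{i\le q<l}\sec(e_i,e_l)$ over orthonormal bases. It concludes that $H_q(M;\mathbb Z)=H_{n-q}(M;\mathbb Z)=0$, and that $\pi_q(M)=0$ if $q\le2$. This extends the pointwise theorem of Lawson and Simons [L-S].

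Later work has found sharp pinching conditions implying the pointwise inequality and has classified cases of equality; see Vlachos [V1], [V2] and the references there. Other hypotheses give more topology, through isotropic curvature [V2] or through height functions in low codimension [O-V]. To our knowledge, however, the inequality itself has been used only to obtain the conclusions above, for constant coefficients and finite covers, and no converse is known.

We show that (0.1) forces vanishing with all local coefficients, that for $q=2$ it forces $\pi_1(M)$ to be free, and that it usually eliminates the $q$-handles of $M$. We then prove converses.

**B.** For a $q$-plane $P\subset T_xM$, choose an orthonormal basis with $e_1,\dots,e_q\in P$ and put

$$\Theta(P)=\langle\operatorname{tr}_P\alpha,\operatorname{tr}_{P^\perp}\alpha\rangle-2\sum_{i\le q<l}|\alpha(e_i,e_l)|^2 .$$

The Lawson–Simons inequality is $\Theta>0$. For $h\in C^\infty(M)$ set

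$$\mathcal S^q_h=\Delta+|dh|^2+\min_P\{\Theta(P)+\operatorname{tr}_{P^\perp}\operatorname{Hess}h-\operatorname{tr}_P\operatorname{Hess}h\}.$$

By the Gauss equation, $\Theta(P)=\sum_{i\le q<l}(\sec(e_i,e_l)-|\alpha(e_i,e_l)|^2)$. Also $2\sum_{i\le q<l}|\alpha(e_i,e_l)|^2\le\|\alpha\|^2-n|H|^2$. Hence (0.1) implies $\mathcal S_0^q>0$. This sharper potential and the use of a weight already occur in [E-R, §§4B, 5G].

A *system* is an equation $dx_t=\sum_jX_j(x_t)\circ dB^j_t+Y(x_t)\,dt$ with finitely many smooth time-independent vector fields. Its flow $F_t$ has moment exponents

$$\mu^q(p)=\limsup_{t\to\infty}\frac1t\log\sup_x\mathbb E\|\Lambda^qT_xF_t\|^p,\qquad p>0 .$$

It is *strongly $p$-th moment stable* if $\mu^1(p)<0$.

Write $\pi=\pi_1(M)$. Say that $M$ has a *gap in degree $q$* if $H^q(M;L)=0$ for every local system $L$ of abelian groups. For $1\le q\le r\le n-1$ let $d=\min(q,n-r)$. Call $[q,r]$ *admissible* if $n\ge6$ and one of the following holds:

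- $d\le2$;
- $M$ is simply connected;
- $d\ge4$ and $\tilde K_0(\mathbb Z\pi)=0$.

Call $q$ admissible if $[q,q]$ is. The condition $\tilde K_0(\mathbb Z\pi)=0$ says that finitely generated projective modules are stably free. It holds for free and free abelian groups, and conjecturally for all torsion-free groups.

**C.** The main results are as follows.

**Theorem 5A.** *Suppose an immersion of $M$ satisfies (0.1), or more generally $\mathcal S^q_h>0$ for some $h$. Then:*

*(i) $H_k(M;L)=H^k(M;L)=0$ for $k=q,n-q$ and every local system $L$;*

*(ii) if $q\in\{1,n-1\}$ then $\pi_1(M)=0$, and if $q\in\{2,n-2\}$ then $\pi_1(M)$ is free and $\pi_2(M)=0$;*

*(iii) if $q$ is admissible, $M$ has a Morse function with no critical point of index $q$.*

**Theorem 5B.** *For admissible $q$ the following are equivalent:*

*(a) $M$ has a gap in degree $q$;*

*(b) $M$ has a Morse function with no critical point of index $q$;*

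*(c) for every Euclidean immersion of $M$ there is an $h$ with $\mathcal S^q_h>0$;*

*(d) for some Euclidean immersion there is such an $h$;*

*(e) $M$ carries a system with $\mu^q(1)<0$.*

*If $n\ge4000\min(q,n-q)$, they are also equivalent to:*

*(f) some Euclidean immersion satisfies the unweighted condition $\Delta+\min_P\Theta(P)>0$.*

**Theorem 5C.** *Let $n\ne4$ and $p>0$. Then $M$ carries a strongly $p$-th moment stable system if and only if $\pi_k(M)=0$ for $1\le k\le p$. For any prescribed metric, the system can be chosen with generator $-\frac12\Delta+\nabla h$ for some $h$.*

Necessity in Theorem 5C is [E-R, Cor. 2B1]; sufficiency is the new part. The constant $4000$ is not optimized, but some restriction is needed in (f), as shown in §5D.

In §1 we pass from stable flows to gaps, and in §2 from gaps to Morse functions. In §3 a Morse function supplies a stabilizing drift. In §4 the drift is replaced by the geometry of an immersion, using a local computation given in the Appendix. The theorems are assembled in §5.

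**D.** Several ideas are borrowed. Section 1 uses the projection argument of Federer and Fleming [F-F], as White [W1] did for homotopy classes. White's work on infima of the $p$-energy [W2] is a deterministic counterpart of Theorem 5C. Section 2 follows Wall [Wa1], [Wa2]. The large drift in §3 is Witten's deformation [Wi].

The flat torus in §4, and its composition with a dilated immersion, come from Gromov's immersions of small normal curvature [G]. Working one critical point at a time is in the spirit of Gromov and Lawson [G-L]. For related intrinsic constructions, with positive Bakry–Émery Ricci curvature, see [R-T] and [L].

## 1 Flows and skeleta: obstructions with local coefficients

**A.** Fix a smooth triangulation of $M$, with skeleta $M^{(k)}$. We apply the flow to a whole skeleton instead of a single cycle.

**Theorem 1A.** *Let $1\le q\le n$. If some system has $\mu^q(1)<0$, then the inclusion $M^{(q)}\to M$ is homotopic to a map into $M^{(q-1)}$, and $M$ has a gap in degree $q$.*

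**Proof.** We first show that a compact set $S\subset M$ of sufficiently small Hausdorff measure $\mathcal H^q(S)$ can be deformed into $M^{(q-1)}$. After a bi-Lipschitz change of metric the simplices are Euclidean. Constants below depend only on the triangulation.

Suppose $S\subset M^{(k)}$ with $k>q$. In the interior of each $k$-simplex $\sigma$ fix a closed ball. Almost every point $a$ of this ball lies outside $S$. Radial projection $\rho_a$ from $a$ to $\partial\sigma$ has local Lipschitz constant at most $C/|x-a|$, so

$$\mathcal H^q(\rho_a(S\cap\sigma))\le C\int_{S\cap\sigma}|x-a|^{-q}\,d\mathcal H^q(x).$$

Since $q<k$, the average over $a$ of the right side is at most $C\mathcal H^q(S\cap\sigma)$. A suitable choice of centres therefore deforms $S$ into $M^{(k-1)}$ and increases its measure by a bounded factor.

Repeat until the set lies in $M^{(q)}$. If the original measure was small enough, the set now misses an interior point of every $q$-simplex. One more projection takes it into $M^{(q-1)}$.

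By the area formula,

$$\mathbb E\,\mathcal H^q(F_t(M^{(q)}))\le\mathcal H^q(M^{(q)})\sup_x\mathbb E\|\Lambda^qT_xF_t\|\longrightarrow0 .$$

Almost surely $F_t$ is homotopic to the identity, so the first assertion follows.

Restriction $H^q(M;L)\to H^q(M^{(q)};L)$ is injective. Up to the isomorphism of coefficients given by the homotopy, it factors through $H^q(M^{(q-1)};L)=0$. This proves the second assertion. □

**Corollary 1A.** *If $\mu^q(p)<0$, then $pq<n$ and $M$ has a gap in each degree $k$ with $q\le k\le pq$.*

**Proof.** Let $q\le k\le\min(pq,n)$. Comparing singular values gives $\|\Lambda^kT\|\le\|\Lambda^qT\|^{k/q}$ in operator norm. By Jensen's inequality, $\mu^k(1)\le\frac{k}{pq}\mu^q(p)<0$, so there is a gap in degree $k$. There is no gap in degree $n$, because $H^n(M;\mathbb Z/2)\neq0$. □

**B.** Let $C_*$ be the cellular chain complex of the universal cover $\tilde M$. It consists of finitely generated free $\mathbb Z\pi$-modules.

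**Lemma 1B.** *Suppose $M$ has a gap in degree $q$. Then:*

*(i) $\partial C_q$ is a direct summand of $C_{q-1}$, and $H_q(M;L)=0$ for all $L$; in particular $H_q(\tilde M;\mathbb Z)=0$;*

*(ii) $M$ has a gap in degree $n-q$;*

*(iii) if $q=1$ then $\pi$ is trivial, and if $q=2$ then $\pi$ is free and $\pi_2(M)=0$.*

**Proof.** Put $L_0=C_q/\partial C_{q+1}$. The quotient map $C_q\to L_0$ is a cocycle, hence a coboundary. This says that $\partial\colon L_0\to C_{q-1}$ has a left inverse. Thus its image is a summand, and

$$H_q(M;L)=\ker(L\otimes_{\mathbb Z\pi}L_0\to L\otimes_{\mathbb Z\pi}C_{q-1})=0 .$$

Part (ii) follows from Poincaré duality $H^{n-q}(M;L)\cong H_q(M;L\otimes\mathcal O)$, where $\mathcal O$ is the orientation system.

For $q\le2$, the group $H^q(\pi;L)$ injects into $H^q(M;L)$. So $\pi$ has cohomological dimension at most $q-1$. A group of dimension zero is trivial, and a finitely generated group of dimension one is free [St1]. Finally, $\pi_2(M)=H_2(\tilde M;\mathbb Z)$. □

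## 2 Handle decompositions: from gaps to Morse functions

**A.** We first find a low-dimensional complex carrying the topology of $M$ below the gap.

**Lemma 2A.** *Suppose $M$ has gaps in degrees $q,\dots,r$. Assume that $q=2$, or that $q\ge4$ and $\tilde K_0(\mathbb Z\pi)=0$. Then there is an $r$-connected map $K\to M$ from a finite complex of dimension at most $q-1$.*

**Proof.** For $q=2$, Lemma 1B shows that $\pi$ is free and $\tilde M$ is $r$-connected. Take a wedge of circles representing a basis of $\pi$.

For $q\ge4$, write $C_{q-1}=\partial C_q\oplus Q$. The module $Q$ is stably free. Wedge finitely many discs $D^{q-1}$ onto $M$, each with one $(q-2)$-cell and one $(q-1)$-cell, and add the new $(q-1)$-cells to $Q$. This gives a complex $X\simeq M$ for which $Q$ is free.

Since $q-2\ge2$, the Hurewicz theorem identifies $C_{q-1}(\tilde X)$ with $\pi_{q-1}(X^{(q-1)},X^{(q-2)})$. Represent a basis of $Q$ by maps of discs, and attach these discs to $X^{(q-2)}$ along their boundaries. We obtain a map $K\to X$ that is an isomorphism on $\pi_1$ and injective on chains of universal covers. The quotient chain complex is

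$$\cdots\to C_{q+1}\to C_q\to\partial C_q\to0 .$$

Its homology is zero below degree $q$ and is $H_k(\tilde M;\mathbb Z)$ in degrees $k\ge q$. It thus vanishes through degree $r$, and the relative Hurewicz theorem applies. □

**B.** We use two classical results.

**(S)** [Sm] A closed simply connected manifold of dimension at least six has a Morse function with exactly $b_k+t_k+t_{k-1}$ critical points of index $k$. Here $b_k$ is the rank of $H_k(M;\mathbb Z)$ and $t_k$ is the least number of generators of its torsion subgroup.

**(W)** [Wa2] If $W$ is a compact smooth $n$-manifold, $(W,\partial W)$ is $r$-connected and $r\le n-4$, then $W$ is obtained from a collar of $\partial W$ by attaching handles of index greater than $r$.

**Theorem 2B.** *If $[q,r]$ is admissible and $M$ has gaps in degrees $q,\dots,r$, then $M$ has a Morse function with no index in $[q,r]$.*

**Proof.** Changing the sign of a Morse function replaces index $k$ by $n-k$. By Lemma 1B(ii) we may therefore assume $q\le n-r$.

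Suppose $M$ is simply connected, as it is when $q=1$. A gap in degree $k$ gives $H_k(M;\mathbb Z)=H^k(M;\mathbb Z)=0$. Hence $b_k=t_k=t_{k-1}=0$, and (S) applies.

Otherwise take $K$ from Lemma 2A. We may assume it simplicial, and since $2(q-1)<n$, embedded in $M$. It has a smooth regular neighbourhood $N$ built from handles of index at most $q-1$. Put $W=M\setminus\operatorname{int}N$.

Since $K$ has codimension at least three, the inclusions among $\partial N,N,W,M$ are isomorphisms on $\pi_1$. Excision in $\tilde M$ and the Hurewicz theorem show that $(W,\partial N)$ is $r$-connected. If $r\le n-4$, then (W) gives the required handle decomposition.

The remaining case is $q=2$, $r\ge n-3$. By Lemma 1B(ii) we may take $r=n-2$. Choose two disjoint embeddings of the graph $K$ in the given homotopy class, with disjoint regular neighbourhoods $N_0,N_1$. The pair $(M,N_1)$ is $(n-2)$-connected, so

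$$H_k(M\setminus\operatorname{int}N_1;\mathbb Z\pi)\cong H^{n-k}(M,N_1;\mathbb Z\pi\otimes\mathcal O)=0\qquad(k\ge2).$$

Thus $N_0\to M\setminus\operatorname{int}N_1$ is a $\pi_1$-isomorphism of aspherical spaces, hence a homotopy equivalence. The same holds with $0$ and $1$ exchanged.

By general position and excision as above, the region between $N_0$ and $N_1$ is an $h$-cobordism. Free groups have zero Whitehead group [St2], so this region is a product by the $s$-cobordism theorem. Hence $M$ has a Morse function with indices $0,1,n-1,n$ only. □

## 3 Gradient systems with drift: stable flows from Morse functions

**A.** Given an immersion $\iota\colon M\to\mathbb R^m$ and a function $h$, take $X_j=\nabla\iota^j$ and $Y=\nabla h$. This system has generator $-\frac12\Delta+\nabla h$. Define

$$\mathcal S^q_{h,p}=\Delta+|dh|^2+\operatorname{tr}\operatorname{Hess}h+\min_PG_p(P),$$

where

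$$G_p(P)=p\,\Theta(P)-p(p-1)|\operatorname{tr}_P\alpha|^2-2p\operatorname{tr}_P\operatorname{Hess}h .$$

Then $\mathcal S^q_{h,1}=\mathcal S^q_h$. The next estimate is the weighted form of one due to X.-M. Li; see [E-R, Thm. 4B] and [Li]. We include a proof.

**Proposition 3A.** *If $\lambda$ is the lowest eigenvalue of $\mathcal S^q_{h,p}$, then $\mu^q(p)\le-\lambda/2$.*

**Proof.** A vector field $X$ lifts, through its derivative flow, to a field $\hat X$ on nonzero decomposable $q$-vectors $V$. If $V$ spans $P$ and $A=\nabla X$ is symmetric, then

$$\hat X\log|V|=\operatorname{tr}_PA,\qquad \hat X^2\log|V|=\operatorname{tr}_P\nabla_XA+2\sum_{i\le q<l}\langle Ae_i,e_l\rangle^2 .$$

Sums over $j$ may be computed in an orthonormal basis $\{b_j\}$ of $\mathbb R^m$ whose members are tangent or normal at the given point. We have $\nabla X_j=\langle\alpha,b_j\rangle$. For normal $b_j$, the field $X_j$ vanishes at the point. For tangent $b_j$, the tensor $\nabla X_j$ vanishes there, and its derivative along $X_j$ is $-\langle\alpha,\alpha(b_j,b_j)\rangle$. Consequently

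$$\sum_j\hat X_j^2\log|V|=-\Theta(P)-|\operatorname{tr}_P\alpha|^2,$$

$$\sum_j(\hat X_j\log|V|)^2=|\operatorname{tr}_P\alpha|^2,\qquad\sum_j(\hat X_j\log|V|)X_j=0 .$$

The potential of $\mathcal S^q_{h,p}$ is Lipschitz, so there is a positive $C^2$ eigenfunction $w$ with eigenvalue $\lambda$. For $\Phi(V)=e^{-h}w|V|^p$ the identities above give

$$\Big(\sum_j\hat X_j^2+2\hat Y\Big)\Phi=-e^{-h}|V|^p\big(\Delta+|dh|^2+\operatorname{tr}\operatorname{Hess}h+G_p(P)\big)w\le-\lambda\Phi .$$

By Itô's formula and Fatou's lemma, $e^{\lambda t/2}\Phi(\Lambda^qTF_t(V))$ is a supermartingale. Hence $\mathbb E|\Lambda^qTF_t(V)|^p\le Ce^{-\lambda t/2}|V|^p$ uniformly on $M$. Now sum over an orthonormal basis of decomposable $q$-vectors. □

**B.** Expanding $\int|\nabla w+wZ|^2\ge0$ shows that, for every vector field $Z$,

$$\Delta\ge\operatorname{div}Z-|Z|^2\tag{3.1}$$

as quadratic forms.

**Theorem 3B.** *Suppose $M$ has a Morse function with no index $k$ satisfying $q\le k\le pq$. Then for every immersion there is an $h$ with $\mathcal S^q_{h,p}>0$.*

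**Proof.** Let $f$ be such a function. By composing it with a diffeomorphism supported near its critical points, we can prescribe its Hessians there, subject only to their indices. For a smooth function $\zeta\colon M\to(-1,1)$ put

$$J=\langle d\zeta,df\rangle+2p\min_P\operatorname{tr}_P\operatorname{Hess}f-(1-\zeta)\operatorname{tr}\operatorname{Hess}f .$$

At a critical point of index $k<q$, prescribe the eigenvalue $-\epsilon$ with multiplicity $k$ and let the others be $1$. As $(\epsilon,\zeta)\to(0,1)$, the value of $J$ there tends to $2p(q-k)>0$.

Any other critical point has index $k\ge q$ with $k>pq$. Prescribe the eigenvalue $-1$ with multiplicity $k$ and let the others be $\epsilon$. As $(\epsilon,\zeta)\to(0,-1)$, the value of $J$ tends to $2(k-pq)>0$.

We can thus fix $f$ and $\zeta$ with $J>0$ at every critical point. Take $h=-Cf$ and apply (3.1) with $Z=C\zeta\nabla f$. This gives

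$$\mathcal S^q_{h,p}\ge C^2(1-\zeta^2)|df|^2+CJ-C_0,$$

with $C_0$ independent of $C>0$. For large $C$, the term $CJ$ makes the right side positive on a fixed neighbourhood of the critical set, and the first term does so elsewhere. □

## 4 Gradient Brownian systems: removing the drift

**A.** In this section and the Appendix assume $n\ge4000q$, and set

$$D=q(n-q),\qquad a=\tfrac{n-2}2,\qquad c=\sqrt{a^2-3D}.$$

Then $c\ge a/2$, so

$$0<a-c\le2D/a\le5q.\tag{4.1}$$

A conformal factor acts on Brownian motion as a drift together with a time change. We produce such a factor by placing $M$ in the cone over a flat torus.

Let $j=(y,\phi)\colon M\to\mathbb R^N\times\mathbb R$ be an immersion, and $\zeta$ a smooth function with $|\zeta|\le c$. Using the metric $g$ induced by $j$, put $s=1-|d\phi|^2$, $B=\operatorname{Hess}\phi$, and

$$E(P)=\Theta_j(P)+D(1-2s)+(a+\zeta)\operatorname{tr}B-(n-q)\operatorname{tr}_PB-q\operatorname{tr}_{P^\perp}B+\langle d\zeta,d\phi\rangle.\tag{4.2}$$

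Let $\mathbf n$ be the normal component of the last coordinate vector. Then $s=|\mathbf n|^2$ and $B=\langle\alpha_j,\mathbf n\rangle$.

**Lemma 4A.** *If $E>0$ on all $q$-planes, then $M$ has a Euclidean immersion with $\mathcal S_0^q>0$.*

**Proof.** Let $\gamma\in\mathbb R^N$ have independent coordinates, equal to $0,\sqrt3,-\sqrt3$ with probabilities $\frac23,\frac16,\frac16$. Its moments through order four are those of a standard Gaussian. Regard $U(y)=e^{i\langle\gamma,y\rangle}$ as a point in the finite-dimensional real Hilbert space of complex functions of $\gamma$.

Then $U$ immerses $\mathbb R^N$ isometrically in the unit sphere. Its second fundamental form in the sphere is $\beta(v,w)=(\langle v,w\rangle-\langle\gamma,v\rangle\langle\gamma,w\rangle)U$. The fourth moments give

$$\langle\beta(v,w),\beta(v',w')\rangle=\langle v,v'\rangle\langle w,w'\rangle+\langle v,w'\rangle\langle w,v'\rangle,$$

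and therefore

$$\langle\beta(v,v),\beta(w,w)\rangle-2|\beta(v,w)|^2=-2|v|^2|w|^2.\tag{4.3}$$

The cone $(y,t)\mapsto e^tU(y)$ has metric $e^{2t}(dy^2+dt^2)$ and second fundamental form $e^t\beta(dy,dy)$. Put $\iota=e^\phi U(y)$. This immersion induces the metric $e^{2\phi}g$. For a $g$-orthonormal basis $\{e_i\}$, its second fundamental form on $(e^{-\phi}e_i,e^{-\phi}e_l)$ is, up to an isometry of normal spaces,

$$e^{-\phi}\big[(\alpha_j(e_i,e_l)-\delta_{il}\mathbf n)\oplus\beta(dy\,e_i,dy\,e_l)\big].$$

Since $|dy\,e_i|\le1$, (4.3) yields

$$e^{2\phi}\Theta_\iota(P)\ge\Theta_j(P)-(n-q)\operatorname{tr}_PB-q\operatorname{tr}_{P^\perp}B+Ds-2D .$$

After integration by parts, the quadratic form of $\mathcal S^q_0$ for $\iota$, evaluated on $e^{-a\phi}w$, equals

$$\int_M\Big[|dw|^2+\big(a^2|d\phi|^2+a\operatorname{tr}B+e^{2\phi}\min_P\Theta_\iota(P)\big)w^2\Big]dv_g .$$

Apply (3.1) with $Z=\zeta\nabla\phi$, and use $(a^2-\zeta^2)|d\phi|^2\ge3D(1-s)$. The form is then at least $\int(\min_PE)\,w^2\,dv_g$. □

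**B.** We next construct $j$ near a critical point. Write $\mathbb R^n=\mathbb R^\ell\times\mathbb R^{n-\ell}$, with coordinates $(z,x)$. There are two cases:

$$(+)\quad \ell>q,\ \ \zeta=c;\qquad\qquad(-)\quad\ell>n-q,\ \ \zeta=-c .$$

**Lemma 4B.** *In either case there are $\nu,\epsilon>0$ and a smooth function $\phi_0$ on $\mathbb R^n$, equal to $Q=\frac\nu2|z|^2-\frac\epsilon2|x|^2$ outside a compact set, such that $E>0$ on the graph of $\pm\phi_0$.*

**Proof.** Proposition A of the Appendix gives $\psi(z)=\frac\nu2|z|^2+\eta(z)$, with $\eta$ compactly supported, such that $E\ge D/10$ on the graph of $\pm(\psi(z)+\langle\xi,x\rangle)$ for every $\xi$. If $\ell=n$, take $\phi_0=\psi$. Otherwise choose a smooth compactly supported $\chi$ equal to $1$ near the closed unit ball, and set

$$\phi_0=Q+\chi(\epsilon x/R)\,\eta(z),\qquad\epsilon\le1\le R .$$

The Euclidean Hessian $\partial^2\phi_0$ is bounded independently of $\epsilon$ and $R$. On the graph, $s=(1+|\partial\phi_0|^2)^{-1}$, and both $\alpha_j$ and $B$ are $O(\sqrt s)$. By (4.2), there is thus an $R_0$, independent of $\epsilon$ and $R$, such that $E>0$ wherever $|\partial\phi_0|\ge R_0$.

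Where $|\epsilon x|\ge R$ we have $|\partial_x\phi_0|\ge R-O(1)$. Fix $R$ so that this exceeds $R_0$ for all $\epsilon\le1$.

Where $|\epsilon x|\le R$ we have $\phi_0=\psi(z)-\frac\epsilon2|x|^2$. At such a point the gradient agrees with that of the model with $\xi=-\epsilon x$, and the Hessians differ by at most $\epsilon$. Now $\min_PE$ is a continuous function of the gradient and the Hessian, hence uniformly continuous on bounded sets. So for small $\epsilon$ it is also positive wherever $|\partial\phi_0|\le R_0$. □

**C.** The local models can now be joined.

**Theorem 4C.** *If $n\ge4000q$ and $M$ has a Morse function $f$ with no critical point of index $q$, then $M$ has a Euclidean immersion with $\mathcal S^q_0>0$.*

**Proof.** At a critical point of index $k>q$ use case $(+)$ with $\ell=k$. At one of index $k<q$ use case $(-)$ with $\ell=n-k$. By the Morse lemma there are coordinates in which $-f=\text{const}\pm Q$, with $Q$ as in Lemma 4B.

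Choose an immersion $y\colon M\to\mathbb R^N$ that is a linear isometry in these coordinates near each critical point. For example, take $y=(\chi_i\varphi_i)_i$ for a finite atlas $\{\varphi_i\}$ containing the Morse charts. Choose the cutoffs so that the interiors of the sets $\{\chi_i=1\}$ cover $M$ and each critical point lies only in the support belonging to its Morse chart.

Fix a small neighbourhood $\mathcal U$ of the critical set on which $y$ has this form. Fix $\zeta\colon M\to[-c,c]$ taking the appropriate value $\pm c$ on each component of $\mathcal U$. For large $\omega$ put

$$j=(\omega y,\phi),\qquad\phi=-\omega^2f+\sum\pm(\phi_0-Q)(\omega z,\omega x).$$

The sum is over the critical points, and its terms are supported in $\mathcal U$.

On each component of $\mathcal U$, the immersion $j$ is congruent to part of the graph of $\pm\phi_0$, by an isometry preserving the last coordinate vector. So $E>0$ there.

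Let $g_0$ be the metric induced by $y$. Outside $\mathcal U$ we have $g=\omega^2g_0+\omega^4df^2$, and $|df|_{g_0}$ is bounded away from zero. Hence

$$s=(1+\omega^2|df|_{g_0}^2)^{-1}=O(\omega^{-2}),\qquad|d\zeta|_g=O(\omega^{-1}).$$

The form $\alpha_j$ is the normal component of $(\omega\operatorname{Hess}_{g_0}y,\,-\omega^2\operatorname{Hess}_{g_0}f)$. Unit vectors for $g$ have $g_0$-length at most $1/\omega$, so $\|\alpha_j\|=O(\omega^{-1})+O(\sqrt s)=O(\omega^{-1})$. Thus $E=D+O(\omega^{-1})$ outside $\mathcal U$, and Lemma 4A applies for large $\omega$. □

## 5 Vanishing and existence theorems for immersed manifolds

**A. Proof of Theorem 5A.** Proposition 3A gives $\mu^q(1)<0$, so $M$ has a gap in degree $q$ by Theorem 1A. Lemma 1B, applied in degrees $q$ and $n-q$, gives (i) and (ii). Theorem 2B gives (iii). □

Theorem 2B also treats a range of degrees at once. The interval $[2,n-2]$ gives the following.

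**Corollary 5A.** *If $n\ge6$ and the hypothesis of Theorem 5A holds for every $2\le q\le n/2$, then $M$ has a Morse function with indices $0,1,n-1,n$ only.*

**Example.** Higman's group is infinite and has no proper subgroup of finite index. Its presentation complex is acyclic and aspherical [D-V]. Let $M$ be the boundary of a smooth regular neighbourhood of this complex in $\mathbb R^{n+1}$, with $n\ge6$. Then $M$ is an integral homology sphere, $\pi_2(M)=0$, and $M$ has no nontrivial finite cover. So for $q=2$ it satisfies the conclusions of [E-R, Thm. 5A], including the extensions to other constant coefficients and to finite covers.

Its fundamental group is not free, however. By Theorem 5A above, no immersion of $M$ satisfies (0.1) or the Lawson–Simons inequality with $q=2$.

**B. Proof of Theorem 5B.** Theorem 2B gives (a)⇒(b), and Theorem 3B with $p=1$ gives (b)⇒(c). Clearly (c)⇒(d). Proposition 3A gives (d)⇒(e), and Theorem 1A gives (e)⇒(a).

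Also (f)⇒(d). Since $\Theta(P)=\Theta(P^\perp)$, we have $\mathcal S^q_0=\mathcal S_0^{n-q}$. So Theorem 4C, applied to the Morse function or its negative, gives (b)⇒(f) in the stated range. □

Taking $q=1$ and using Proposition 3A, we obtain:

**Corollary 5B.** *A closed connected manifold of dimension at least $4000$ is simply connected if and only if it has an immersion whose gradient Brownian system, with no drift, satisfies $\mu^1(1)<0$.*

**C. Proof of Theorem 5C.** Necessity follows from Corollary 1A, Lemma 1B and the Hurewicz theorem.

Conversely, let $M$ be $r$-connected, where $r=\lfloor p\rfloor$. Then $r<n$. We claim that $M$ has a Morse function with no index in $[1,r]$. For $r=0$ any Morse function will do, so let $r\ge1$.

- For $n\ge6$, use (S).
- For $n=2,3$, the manifold is diffeomorphic to a sphere, by the classification of surfaces and Perelman's theorem.
- For $n=5$ and $r=1$, apply (W) to the complement of a disc.
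- For $n=5$ and $r\ge2$, the manifold is a homotopy sphere, hence diffeomorphic to $S^5$ [Sm].

Realize the prescribed metric by a Nash embedding, and apply Theorem 3B and Proposition 3A with $q=1$. □

Corollary 1A, Theorems 2B and 3B, and Proposition 3A settle the other exponents in the same way.

**Corollary 5C.** *Let $p\ge1$ and $pq<n$, and suppose $[q,\lfloor pq\rfloor]$ is admissible. Then $M$ carries a system with $\mu^q(p)<0$ if and only if it has a gap in every degree $k$ with $q\le k\le pq$.*

**D.** We end with some remarks on the limits of these results.

1. Condition (f) requires a restriction on $q$. Let $n\ge3$ and $\beta=\frac{q(n-q)}{n(n-1)}$. Averaging over planes gives $\min_P\Theta\le\hat R^q_0\le\beta\,\mathrm{Scal}$. If $(n-2q)^2\le2n$, then $\beta\ge\frac{n-2}{4(n-1)}$. In that range $\mathcal S^q_0>0$ makes the conformal Laplacian positive, so $M$ admits positive scalar curvature. Hitchin's exotic spheres in dimensions $8k+1$ and $8k+2$ do not [H], although they satisfy (b).

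2. The converse also needs the sharp potential. Since $n|H|^2-\|\alpha\|^2\le\mathrm{Scal}$, the potential in (0.1) is at most $(\beta+\frac12)\mathrm{Scal}$. So (0.1) forces a metric of positive scalar curvature for every $q$. A Hitchin sphere with $n\ge4000q$ therefore has an immersion with $\mathcal S_0^q>0$, but none satisfying (0.1).

3. Outside the admissible range, we have shown that a gap is necessary for $\mu^q(1)<0$ and that a Morse function without index $q$ is sufficient. We do not know the exact condition. The difficulties are the projective class of $\partial C_q$ and, for $q=3$, Wall's $D(2)$ problem, to which a counterexample has been announced [O]. Sufficiency in Theorem 5C is also left open for $n=4$ and $p\ge1$.

## A Appendix: The model hypersurface

We keep the notation of §4.

**Proposition A.** *In each case $(\pm)$ there is a smooth function $\psi$ on $\mathbb R^\ell$, equal to $\frac\nu2|z|^2$ outside a compact set for some $\nu>0$, such that $E\ge D/10$ on the graph of $\pm(\psi(z)+\langle\xi,x\rangle)$ for every $\xi\in\mathbb R^{n-\ell}$.*

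**Proof.** Note that $\ell\ge2$. We take $\psi$ to be a convex function of $\rho=|z|$, and write $\sigma=\psi'(\rho)$ and $\tau=\rho\sigma'/\sigma$. Then $s=(1+|\xi|^2+\sigma^2)^{-1}$.

Orient the graph so that its shape operator $A$ is nonnegative. Then $B=\pm\sqrt s\,A$. The eigenvalues of $A$ are $0$, with multiplicity $n-\ell$, and

$$\kappa=\sqrt s\,\frac\sigma\rho\quad(\ell-1\text{ times}),\qquad\kappa'=\tau\,\frac{1+|\xi|^2}{1+|\xi|^2+\sigma^2}\,\kappa\quad(\text{once}).$$

At $\rho=0$ these formulas hold by continuity. In particular,

$$\tau s\kappa\le\frac{\tau\kappa}{1+\sigma^2}\le\kappa'\le\tau\kappa.\tag{A.1}$$

Put $T=\operatorname{tr}A$. Let $u=\operatorname{tr}_{P^\perp}A$ in case $(+)$ and $u=\operatorname{tr}_PA$ in case $(-)$, and let $v=T-u$. In both cases $u$ is a trace over a subspace of dimension greater than $n-\ell$. Hence

$$u\ge\min(\kappa,\kappa').\tag{A.2}$$

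This is where the absence of critical points of index $q$ is used.

Since $0\le A^2\le\|A\|A$, with $\|A\|$ the operator norm, we also have

$$\Theta(P)\ge uv-2\|A\|\min(u,v)\ge-\|A\|^2.\tag{A.3}$$

The terms of (4.2) containing $B$ add up to $\sqrt s\,[(n-2q)u+(q-2-(a-c))T]$ in case $(+)$, and to $\sqrt s\,[(n-2q)u+(q-(a-c))T]$ in case $(-)$. By (4.1),

$$E\ge D(1-2s)+G,\qquad G:=\Theta(P)+\sqrt s\,\big(\tfrac n2u-6qT\big).\tag{A.4}$$

*Case 1: $\ell\le8$.* Take $\psi=\frac12\sqrt D\,|z|^2$. Then $\|A\|=\kappa=\sqrt{Ds}$, $T\le8\kappa$ and $u\ge s\kappa$. The assumption $n\ge4000q$ gives $48q\le\sqrt D\le n/16$. So (A.3) and (A.4) yield

$$E\ge D(1-3s)-48q\sqrt D\,s+\tfrac n2\sqrt D\,s^2\ge D(1-4s+8s^2)\ge D/2 .$$

*Case 2: $\ell\ge9$.* Put $b=(\ell-1)/8\ge1$. Choose a smooth function $\tau\colon[0,\infty)\to[1,b]$ with

$$\tau=1\ \text{ for }\rho\le\tfrac1{2D}\text{ and for large }\rho,\qquad\tau=b\ \text{ for }\tfrac{2^{1/b}}{2D}\le\rho\le b .$$

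Solve $\rho\sigma'=\tau\sigma$ with $\sigma=2D\rho$ near $0$. Then $\sigma=\nu\rho$ for large $\rho$, so a suitable primitive $\psi$ has the required form. Moreover $\sigma/\rho\ge2D$ and $\sigma(2^{1/b}/(2D))\le2$. It follows that

$$\kappa\ge2D\sqrt s\ge140q\sqrt s,\qquad\text{and}\qquad\tau=b\ \text{ whenever }\sigma>2\text{ and }\rho\sigma\le b.\tag{A.5}$$

We have $\|A\|\le b\kappa$ and $8b\kappa\le T\le9b\kappa$. So (A.3) gives $\Theta(P)\ge\frac14T\min(u,v)\ge0$, and thus $G\ge-6q\sqrt s\,T$. Furthermore,

$$u\ge28q\sqrt s\quad\Longrightarrow\quad G\ge\sqrt s\,T.\tag{A.6}$$

Indeed, if $u\le T/2$ then $G\ge T(\frac u4-6q\sqrt s)$, while if $u\ge T/2$ then $G\ge\sqrt s\,T(\frac n4-6q)$.

Suppose first that $\sigma\le2$. By (A.1), (A.2) and (A.5), $u\ge\kappa/5\ge28q\sqrt s$. Then (A.6) gives $G\ge\sqrt s\,\kappa\ge2Ds$, so $E\ge D$.

Suppose next that $\sigma>2$. Then $s<1/5$, so $E\ge3D/5+G$. If $6q\sqrt s\,T\le D/2$, this gives $E\ge D/10$. Otherwise $T\le9b\kappa$ implies

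$$b\sqrt s\,\kappa>\frac{n-q}{108}\ge28q .$$

Since $\sqrt s\,\kappa=s\sigma/\rho\le1/(\rho\sigma)$, we get $\rho\sigma\le b$, and so $\tau=b$ by (A.5). Now (A.1) gives $\kappa'\ge bs\kappa\ge28q\sqrt s$, and $\kappa$ satisfies the same bound by (A.5). By (A.2) and (A.6), $G\ge0$. Hence $E\ge3D/5$. □

## References

[D-V] E. Dyer, A. T. Vasquez, Some small aspherical spaces, *J. Austral. Math. Soc.* 16 (1973).

[E-R] K. D. Elworthy, S. Rosenberg, Homotopy and homology vanishing theorems and the stability of stochastic flows, *Geom. Funct. Anal.* 6 (1996); arXiv:dg-ga/9503008.

[F-F] H. Federer, W. Fleming, Normal and integral currents, *Ann. of Math.* 72 (1960).

[G] M. Gromov, Curvature, Kolmogorov diameter, Hilbert rational designs and overtwisted immersions, preprint, 2022.

[G-L] M. Gromov, H. B. Lawson, The classification of simply connected manifolds of positive scalar curvature, *Ann. of Math.* 111 (1980).

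[H] N. Hitchin, Harmonic spinors, *Adv. Math.* 14 (1974).

[L] W.-Q. Li, Positive Bakry–Émery Ricci curvature on homotopy spheres, arXiv:2608.24394.

[Li] X.-M. Li, Stochastic differential equations on noncompact manifolds: moment stability and its topological consequences, *Probab. Theory Related Fields* 100 (1994).

[L-S] H. B. Lawson, J. Simons, On stable currents and their application to global problems in real and complex geometry, *Ann. of Math.* 98 (1973).

[O] OpenAI, A counterexample to Wall's D(2) problem, preprint, 2026.

[O-V] C.-R. Onti, T. Vlachos, Topological obstructions for submanifolds in low codimension, arXiv:1701.05025.

[R-T] P. Reiser, F. Tripaldi, Surgery and positive Bakry–Émery Ricci curvature, *Calc. Var. Partial Differential Equations*.

[Sm] S. Smale, On the structure of manifolds, *Amer. J. Math.* 84 (1962).

[St1] J. Stallings, On torsion-free groups with infinitely many ends, *Ann. of Math.* 88 (1968).

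[St2] J. Stallings, Whitehead torsion of free products, *Ann. of Math.* 82 (1965).

[V1] T. Vlachos, Geometric and topological rigidity of pinched submanifolds, arXiv:2312.02876.

[V2] T. Vlachos, Geometric and topological rigidity of pinched submanifolds in Riemannian manifolds, arXiv:2602.17246.

[W1] B. White, Mappings that minimize area in their homotopy classes, *J. Differential Geom.* 20 (1984).

[W2] B. White, Infima of energy functionals in homotopy classes of mappings, *J. Differential Geom.* 23 (1986).

[Wa1] C. T. C. Wall, Finiteness conditions for CW-complexes, *Ann. of Math.* 81 (1965).

[Wa2] C. T. C. Wall, Geometrical connectivity I, *J. London Math. Soc.* (2) 3 (1971).

[Wi] E. Witten, Supersymmetry and Morse theory, *J. Differential Geom.* 17 (1982).
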